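# Third-order optimal sequential tests with nuisance parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a composite null and a smooth composite alternative, we determine up to $o(1)$ which expected sample size functions level-$\alpha$ sequential tests can attain as $\alpha\to0$. The answer is an explicit Kraft-type inequality on each fibre of the Kullback–Leibler projection onto the null. It yields the minimax constant and the optimal weight function, for one-sided and two-sided tests. We also find the optimum against a single alternative, which has a curvature penalty with a phase transition. Finally, we solve Lorden's change detection problem with unknown post-change parameter up to $o(1)$.

## 1. Previous results and what is new

Write $b=\log(1/\alpha)$, and let $I$ be the Kullback–Leibler divergence from the true alternative to the null.

**First order.** In regular problems the best tests have $I\,ET\sim b$. The leading term is now understood for essentially arbitrary hypotheses [1–3]. Agrawal, Ram and Ramdas [1] list higher-order optimality as open.

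**Higher order.** For a simple null in a one-parameter exponential family, Pollak [4] proved that the minimax value of $I\,ET$ is $b+\frac12\log b+O(1)$. Fellouris and Tartakovsky [5] identified the constant. Optimality up to $o(1)$ is also known for finitely many distributions [6, 7], and Lorden had Bayes results of this precision for one-parameter families (see [8]).

None of these results allows a continuous nuisance parameter. In that case there are sharp approximations for particular tests [9–11], but I know of no matching general lower bound.

**Change detection.** Under Lorden's criterion, CUSUM is optimal for a known post-change law [12]. For finitely many post-change laws, optimality is known up to $O(1)$ [13]. The optimal mixing weights are posed as an open problem in [5, §5.2]. Siegmund and Yakir [14] reached $o(1)$ for Pollak's criterion, which is a different problem.

**New results.**

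1. Theorem 1 characterizes the attainable constant terms, with nuisance parameters, in general smooth models. Corollary 1 gives the minimax value. Corollary 2 treats two-sided tests of two composite hypotheses.
2. Theorem 2 gives the least expected sample size, up to $o(1)$, for one alternative against a composite null.
3. Theorem 3 gives the corresponding characterization for Lorden's criterion, and answers the question in [5, §5.2].

**Borrowed ideas.** Weight functions go back to Wald. Treating a mixture statistic as a slowly perturbed random walk is the idea of nonlinear renewal theory [15]. The coding viewpoint and the Laplace expansions follow Rissanen and Clarke–Barron [16]. Gaussian local priors on the null, and the role of covariance ordering, appear for fixed sample size in [17]. The weights $(1-W)^+$ in Section 6 come from [12].

I do not use Lemma 2.5 of [5], on which the lower bounds there rest. It asserts exact Bayes optimality for a whole range of thresholds, which fails already for one alternative.

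## 2. Setting and results

The observations $X_1,X_2,\dots$ are i.i.d. All densities refer to one $\sigma$-finite measure, and $f^n=\prod_{i\le n}f(X_i)$.

The null is a family $\mathcal P$ of densities, with $\hat p^n=\sup_{p\in\mathcal P}p^n$ measurable. A *level-$\alpha$ test* is a possibly randomized stopping time $T\ge1$ with $P_p(T<\infty)\le\alpha$ for all $p\in\mathcal P$.

The alternatives are $q_\theta$, with $\theta$ in an open set $\Theta\subset\mathbb R^m$. If $m=0$, then $\Theta$ is finite and $d\theta$ is counting measure. The null contains a subfamily $p_\lambda$, with $\lambda$ in an open set $\Lambda\subset\mathbb R^k$ (a point if $k=0$). Typically this subfamily is the whole null or its boundary.

The notation $O(n^{-\infty})$ means $O(n^{-j})$ for every $j$. The positive constants $c,C$ may change from line to line.

**(A1) Smoothness.** The densities $q_\theta$ and $p_\lambda$ are positive and $C^3$ in their parameters. On each compact $K\times K'\subset\Theta\times\Lambda$, the function $\log(q_\theta/p_\lambda)$ and its derivatives up to order three are bounded in absolute value by some $F(x)$ with $\sup_{\theta\in K}E_\theta F^j<\infty$ for all $j$. The parameter $\theta$ is identifiable, and its Fisher information $J(\theta)$ is positive definite.

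**(A2) Projection.** The function $\lambda\mapsto\mathrm{KL}(q_\theta\|p_\lambda)$ has a unique minimizer $\Pi\theta$, which is $C^1$ in $\theta$. The minimum $I(\theta)$ is positive, and the Hessian $H(\theta)$ there is positive definite.

**(A3) Consistency of the null fit.** There is a map $\rho:\mathcal P\to\Lambda$ with the following property. For each compact $K$ and $\varepsilon>0$ there is $c>0$ such that, with $P_\theta$-probability $1-O(n^{-\infty})$ uniformly on $K$, every $p\in\mathcal P$ satisfies
$$p^n\le e^{-cn}p^n_{\Pi\theta},\qquad\text{or both}\quad|\rho(p)-\Pi\theta|\le\varepsilon\ \text{ and }\ p^n\le p^n_{\rho(p)}.$$

Put $S_n=\log(q^n_\theta/p^n_{\Pi\theta})$. Call $\theta$ *non-arithmetic* if $S_1$ is non-arithmetic under $P_\theta$.

**(A4) Fibres.** The derivative $D\Pi$ has rank $k$. In each fibre $\Pi^{-1}(\lambda)$, almost every point, for surface measure, is non-arithmetic.

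Section 7 verifies these conditions for multiparameter exponential families, including lattice ones.

The fibres have dimension $d=m-k$. Let $\sigma_\lambda$ be surface measure on $\Pi^{-1}(\lambda)$ divided by $\det(D\Pi\,D\Pi^\top)^{1/2}$. Then $d\theta=\sigma_\lambda(d\theta)\,d\lambda$ by the coarea formula. If $g$ is continuous with compact support, $\lambda\mapsto g\sigma_\lambda$ is weakly continuous, by the submersion theorem.

Let $\Sigma(\theta)$ be the covariance under $q_\theta$ of the null score $\nabla_\lambda\log p_\lambda(X)$ at $\lambda=\Pi\theta$. Define
$$\beta=\sum_{n\ge1}\frac{E_\theta S_n^-}{n},\qquad\varkappa=\frac{E_\theta S_1^2}{2I}-\beta,\qquad\delta=\frac1I\exp\Big(-\sum_{n\ge1}\frac{E_\theta e^{-S_n^+}}{n}\Big).$$
These are continuous in $\theta$, since the series converge locally uniformly. By [15, Ch. 2], $\beta=-E_\theta\min_{n\ge0}S_n$. Moreover, at non-arithmetic $\theta$ the overshoot of $S$ over a high level converges in law to a variable $O$ with a density, and $EO=\varkappa$, $Ee^{-O}=\delta$.

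Finally, put
$$g_0(\theta)=\frac{e^{\varkappa}\sqrt{\det J}}{(2\pi I)^{m/2}}\exp\frac{\operatorname{tr}(H^{-1}\Sigma)-m}{2},\qquad a(\theta)=g_0(\theta)\,\frac{\delta\,(2\pi I)^{k/2}}{\sqrt{\det H}},$$
and, for a weight function $g\ge0$,
$$T(g)=\inf\Big\{n\ge1:\int q_\theta^n\,g(\theta)\,d\theta\ \ge\ \frac{\hat p^n}{\alpha\,b^{k/2}}\Big\}.$$

Call a measurable $r:\Theta\to\mathbb R\cup\{+\infty\}$ *attainable* if there are level-$\alpha$ tests with
$$I(\theta)E_\theta T_\alpha\le b+\tfrac d2\log b+r(\theta)+o(1)\tag{1}$$
for almost every $\theta$. No uniformity in $\theta$ is required.

**Theorem 1.** Assume (A1)–(A4). A continuous $r:\Theta\to\mathbb R$ is attainable if and only if
$$\int_{\Pi^{-1}(\lambda)}e^{-r(\theta)}a(\theta)\,\sigma_\lambda(d\theta)\le1\qquad\text{for every }\lambda.\tag{2}$$
More precisely:

(a) If a measurable $r$ is attainable, even along a sequence $\alpha\to0$, the inequality in (2) holds for almost every $\lambda$.

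(b) Let $r$ be continuous and satisfy (2). Let $\chi_j\uparrow1$ be continuous with compact support and $0\le\chi_j\le1-1/j$. If $j=j(\alpha)\to\infty$ slowly enough, then $T(\chi_jg_0e^{-r})$ has level $\alpha$ and satisfies (1), uniformly on every compact set of non-arithmetic points.

In particular, no test improves the coefficient $d/2$ on a set of positive measure.

For $E\subset\Theta$ let $\mathcal C(E)=\sup_\lambda\int_Ea\,d\sigma_\lambda$.

**Corollary 1 (minimax value).** Let $K$ be a compact set of non-arithmetic points with $\mathcal C(K)=\mathcal C(\operatorname{int}K)>0$. Then, over all level-$\alpha$ tests,
$$\inf_T\sup_{\theta\in K}I(\theta)E_\theta T=b+\tfrac d2\log b+\log\mathcal C(K)+o(1).$$

The cases $k=0$, $m\in\{0,1\}$ give the two minimax formulas of [5].

**Corollary 2 (two-sided tests).** Let $\mathcal P_0,\mathcal P_1$ be composite hypotheses. For $i=0,1$, let $\Theta_i$ index a subfamily of $\mathcal P_{1-i}$ satisfying (A1)–(A4) against the null $\mathcal P_i$. Consider tests that wrongly reject $\mathcal P_i$ with probability at most $\alpha_i\to0$, where $\alpha_0\log\alpha_1\to0$ and $\alpha_1\log\alpha_0\to0$.

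Then continuous functions $r_0,r_1$ are simultaneously attainable, with $b=\log(1/\alpha_i)$ on $\Theta_i$, if and only if each satisfies its own inequality (2).

**Theorem 2 (one alternative).** Let $\Theta$ be a single non-arithmetic point, let $k$ be arbitrary, and assume (A1)–(A3). Let $s_1,\dots,s_k$ be the eigenvalues of $H^{-1}\Sigma$. Then, over all level-$\alpha$ tests,
$$\inf_TI\,ET=b+\log(\delta e^\varkappa)+\frac12\sum_{i:\,s_i>1}(s_i-1-\log s_i)+o(1).$$

So the composite null costs nothing beyond its closest member exactly when $\Sigma\preceq H$.

For change detection, let $\mathcal P=\{p\}$. Under $P^\nu_\theta$, the first $\nu$ observations have density $p$ and the rest have density $q_\theta$. Under $P_\infty$ there is no change. Lorden's delay is
$$D_\theta(T)=\sup_{\nu\ge0}\operatorname*{ess\,sup}E^\nu_\theta\big[(T-\nu)^+\mid\mathcal F_\nu\big].$$
Let $L^\theta_{\nu,n}=\prod_{\nu<i\le n}(q_\theta/p)(X_i)$, and let $W_n^\theta=\max_{0\le\nu<n}L^\theta_{\nu,n}$ be the CUSUM statistic, with $W_0^\theta=0$.

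**Theorem 3 (Lorden's criterion).** Assume (A1)–(A4) with $k=0$, and that $F$ also has all moments under $p$. Let $r$ be continuous and $b=\log\gamma\to\infty$. There are rules with $E_\infty T\ge\gamma$ and
$$I(\theta)D_\theta(T)\le b+\tfrac m2\log b+r(\theta)+o(1)\quad\text{for almost every }\theta$$
if and only if
$$\int e^{-r}a_L\,d\theta\le1,\qquad a_L=I\delta^2e^{-\beta}g_0.$$
Necessity holds for measurable $r$ and along sequences. The bound is attained, uniformly on compact sets of non-arithmetic points, by
$$T=\inf\Big\{n:\int W_n^\theta\,\chi_jg_0e^{-\beta-r}\,d\theta\ge\gamma\Big\},\qquad j\to\infty\text{ slowly}.$$
Corollary 1 holds with $D_\theta$ and $a_L$ in place of $E_\theta$ and $a$.

For finitely many post-change laws, the minimax weights are therefore proportional to $e^{\varkappa_i-\beta_i}$, and
$$\inf_T\max_iI_iD_i(T)=\log\gamma+\log\sum_iI_i\delta_i^2e^{\varkappa_i-\beta_i}+o(1).$$

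## 3. Three lemmas

Probabilities in this section are under $P_\theta$, and estimates are locally uniform in $\theta$.

We use two consequences of (A1) and the Rosenthal and Doob inequalities. Both hold with probability $1-O(n^{-\infty})$.

- For any fixed $\eta>0$, the centred partial sums up to time $n$ of $F$, or of a function it dominates, are at most $n^{1/2+\eta}$ in size.
- Average log-likelihood ratios are within any fixed $\varepsilon$ of their means, uniformly on a compact parameter set. This follows by using a finite net and the Lipschitz bound $F$.

### Likelihood expansions

Let $g\ge0$ and $w\ge0$ be continuous with compact support in $\Theta$ and $\Lambda$. Put
$$\bar q^n=\int q_{\theta'}^ng(\theta')\,d\theta',\qquad\bar p^n=\int p^n_\lambda w(\lambda)\,d\lambda,$$
$$U_n=(nJ)^{-1/2}\nabla\log q^n_\theta,\qquad V_n=(nH)^{-1/2}\nabla\log p^n_{\Pi\theta}.$$
Both scores have mean zero, so $E|U_n|^2=m$ and $E|V_n|^2=\operatorname{tr}(H^{-1}\Sigma)$.

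**Lemma 1.** For some $\varepsilon>0$, the following hold with probability $1-O(n^{-\infty})$, with deterministic bounds on the $o(1)$ terms. First, $|U_n|,|V_n|\le n^{0.01}$. Second, with $h=(nH)^{1/2}\Delta$,
$$\log\frac{p^n_{\Pi\theta+\Delta}}{p^n_{\Pi\theta}}\ \begin{cases}=h\cdot V_n-|h|^2/2+o(1),&|\Delta|\le n^{-0.4},\\ \le\Delta\cdot\nabla\log p^n_{\Pi\theta}-cn|\Delta|^2,&|\Delta|\le\varepsilon.\end{cases}\tag{3}$$
Third,
$$\begin{aligned}\log(\bar q^n/q_\theta^n)&=\log\frac{g(\theta)(2\pi/n)^{m/2}}{\sqrt{\det J}}+\tfrac12|U_n|^2+o(1)&&\text{where }g(\theta)>0,\\ \log(\bar p^n/p_{\Pi\theta}^n)&=\log\frac{w(\Pi\theta)(2\pi/n)^{k/2}}{\sqrt{\det H}}+\tfrac12|V_n|^2+o(1)&&\text{where }w(\Pi\theta)>0,\\ \log(\hat p^n/p_{\Pi\theta}^n)&=\tfrac12|V_n|^2+o(1).\end{aligned}\tag{4}$$

*Proof.* By Taylor's formula, the left side of (3) equals
$$\Delta\cdot\nabla\log p^n_{\Pi\theta}-\tfrac n2\Delta^\top H\Delta+O(n^{0.51}|\Delta|^2+n|\Delta|^3).$$
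This gives (3). It also gives the upper bound $-cn^{0.2}$ for $n^{-0.4}\le|\Delta|\le\varepsilon$. On the rest of the support of $w$, (A2) and the uniform law of large numbers give the upper bound $-cn$. The same three estimates hold for $q^n_{\theta+\Delta}/q^n_\theta$.

So only the ball $|\Delta|\le n^{-0.4}$ contributes to the mixtures. The Gaussian factor is centred at distance $O(n^{-0.49})$, and integrating it gives the first two formulas in (4). Maximizing it and using (A3) gives the third. ∎

Call an event *negligible* if its probability is $O(b^{-\infty})$. Put
$$N=b/I,\qquad n_\pm=\lfloor N\pm b^{2/3}\rfloor,\qquad U=U_{n_-},\qquad V=V_{n_-}.$$
The *window* is $[n_-,n_+]$. Outside a negligible event,
$$\begin{aligned}&|S_n-nI|\le b^{0.6},\quad\bar q^n/q^n_\theta\le e^{b^{0.1}}&&(n\le n_+),\\&p^n_{\Pi\theta+\Delta}/p^n_{\Pi\theta}\ge e^{-b^{0.2}}&&(n\le n_+,\ |\Delta|\le b^{-0.42}),\\&|U_n-U|+|V_n-V|\le b^{-0.15}&&(n\text{ in the window}).\end{aligned}\tag{5}$$
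The bound on $\bar q^n/q^n_\theta$ is Ville's inequality. The others follow from the partial-sum bound and Taylor's formula.

Combining (3)–(5) with (A3), outside a negligible event we have, for all $p\in\mathcal P$ and all $n$ in the window,
$$p^n/\hat p^n\le\exp\Big(-\tfrac12\big|V-(NH)^{1/2}(\rho(p)-\Pi\theta)\big|^2\Big)+o(1).\tag{6}$$
Indeed, this follows from the first line of (3) when $|\rho(p)-\Pi\theta|\le n^{-0.4}$. Otherwise the left side is $o(1)$.

### Overshoots

**Lemma 2.** Let $\theta_b\to\theta$ with $\theta$ non-arithmetic, and let $x_b\to\infty$. Under $\theta_b$, the overshoot of $S$ over $x_b$ converges in law to $O$, and its mean converges to $\varkappa(\theta)$.

*Proof.* Lorden's inequality [18] bounds the $j$th moment of the overshoot by $\frac{j+2}{j+1}E(S_1^+)^{j+1}/I$ at every nonnegative level. It therefore suffices to prove convergence in law.

Fix a bounded continuous $f$. Let $\phi_b(u)$ and $\phi(u)$ be the expectations of $f$ of the overshoot at level $u$, under $\theta_b$ and $\theta$. Stop first at level $x_b-M$. This shows that $\phi_b(x_b)$ is, up to $O(1/M)$, an average of $\phi_b$ over $[M/2,M]$.

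If $u_b\to u$ in that interval, weak convergence of the increments gives
$$\limsup|\phi_b(u_b)-\phi(u)|\le2\|f\|_\infty P_\theta(S_n=u\text{ for some }n).$$
As $u\to\infty$, the right side tends to $0$ by Blackwell's renewal theorem, and $\phi(u)\to Ef(O)$. Let $b\to\infty$ and then $M\to\infty$. ∎

We also use a result of Lorden [6], quoted in [5, §2.1]. For large $x$, the infimum
$$v(x)=\inf_{\tau\ge0}\{I\,E\tau+Ee^{x-S_\tau}\}$$
over stopping times is attained by the first passage of $S$ over $x+\log\delta$. By Wald's identity, at non-arithmetic $\theta$,
$$v(x)=x+1+\log(\delta e^\varkappa)+o(1)\qquad(x\to\infty).\tag{7}$$

### Reduction to a random walk

Let $Z$ be an adapted process, which may depend on $b$. Say that $Z$ *has offset* $\xi$ if $\xi$ is $\mathcal F_{n_-}$-measurable, each $L^j$ norm of $\xi$ is $O(\log b)$, and, for some $\varepsilon_b\to0$, outside a negligible event,
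$$Z_n\le b-\sqrt b\quad(n\le n_-),\qquad|Z_n-S_n-\xi|\le\varepsilon_b\quad(n\text{ in the window}).\tag{8}$$

By (4) and (5), both $\log(\bar q^n/\bar p^n)$ and $\log(\bar q^n/\hat p^n)$ have offsets wherever the weights are positive. The offsets are obtained from (4) by replacing $n,U_n,V_n$ with $N,U,V$.

**Lemma 3.** Let $\theta$ be non-arithmetic, and let $Z$ have offset $\xi$.

(a) If stopping times $T$ satisfy $I\,ET\le y_0+o(1)$, where $y_0=b+O(\log b)$, then
$$Ee^{-Z_T}\ge(1-o(1))\,\delta\,e^{\varkappa-E\xi-y_0}.$$

(b) Let $T=\inf\{n\ge1:Z_n\ge y\}$, where $y=b+O(\log b)$. Then $T$ lies in the window outside a negligible event, and
$$E[e^{y-Z_T};T<\infty\mid\mathcal F_{n_-}]\to\delta\quad\text{in }L^1.$$
If also $ET^2=O(b^2)$, then $I\,ET=y+\varkappa-E\xi+o(1)$. Part (b) also holds along parameters $\theta_b\to\theta$.

*Proof.* Let $G$ be the event on which (8), the bound on $S_n$ in (5), and $|\xi|\le\sqrt b$ hold. Its complement is negligible. For any $y=b+O(\log b)$, the variable $x=y-\xi-S_{n_-}$ satisfies $x\ge\sqrt b$ on $G$, and $Ex^2=O(b^2)$.

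(a) Take $y=y_0+E\xi-\log(\delta e^\varkappa)$ and $\eta=Ee^{y-Z_T}$. We must show $\eta\ge1-o(1)$, so assume $\eta\le1$. By (8) and Markov's inequality, $\{T\le n_-\}$ is negligible. Define
$$T'=(T\vee n_-)\wedge n_+,\qquad T''=\inf\{n\ge T':S_n+\xi\ge y-3\log b\}.$$
On $G\cap\{T>n_-\}$,
$$e^{y-\xi-S_{T'}}\le e^{\varepsilon_b}e^{y-Z_T}+e^{-\sqrt b},\tag{9}$$
where the last term covers the case $T>n_+$. Markov's inequality now gives $P(T''\ne T')=O(b^{-3})$.

The time $T''-T'$ is a first passage time over a distance with second moment $O(b^2)$, so $E(T''-T')^2=O(b^2)$. By Cauchy–Schwarz, $ET''\le ET+o(1)$.

Also $e^{y-\xi-S_{T''}}\le\min(b^3,e^{y-\xi-S_{T'}})$. Hence (9) gives $Ee^{y-\xi-S_{T''}}\le\eta+o(1)$.

Apply the definition of $v$ to $T''-n_-$, conditionally on $\mathcal F_{n_-}$. Using (7) on $\{x\ge\sqrt b\}$ and $v\ge0$ elsewhere,
$$y_0+\eta+o(1)\ge In_-+Ev(x)\ge y-E\xi+1+\log(\delta e^\varkappa)-o(1)=y_0+1-o(1).$$

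(b) Let $\tau_\pm$ be the first passage times of $(S_{n_-+j}-S_{n_-})_{j\ge0}$ over $x\pm\varepsilon_b$. On $G$,
$$n_-+\tau_-\le T\le n_-+\tau_+\le n_+.$$
By Lemma 2 and the continuity of the law of $O$, we have $P(\tau_-\ne\tau_+)\to0$. So $Z_T-y$ differs from the overshoot at $\tau_-$ by $o(1)$ in probability. The conditional limit follows from Lemma 2 and boundedness.

Wald's identity and Lemma 2 give $I\,E\tau_\pm=Ex+\varkappa+o(1)$. The contributions of $G^c$ to $ET$ and $E\tau_\pm$ are $o(1)$ by Cauchy–Schwarz. ∎

## 4. Proof of Theorem 1 and its corollaries

### Necessity

Take $g,w$ as in Section 3, with $\int w=1$, and put $Z_n=\log(\bar q^n/\bar p^n)$. For a level-$\alpha$ test, a change of measure gives
$$\alpha\ge\int P_{p_\lambda}(T<\infty)\,w(\lambda)\,d\lambda=\int g(\theta)\,E_\theta[e^{-Z_T};T<\infty]\,d\theta.\tag{10}$$

Fix a non-arithmetic $\theta$ with $g(\theta)w(\Pi\theta)>0$ and $r(\theta)<\infty$ at which (1) holds. The offset of $Z$ satisfies
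$$E\xi=\log\frac{g(\theta)}{w(\Pi\theta)}+\frac d2\log\frac{2\pi I}{b}-\frac12\log\frac{\det J}{\det H}+\frac{m-\operatorname{tr}(H^{-1}\Sigma)}2.$$
Lemma 3(a), with $y_0=b+\frac d2\log b+r(\theta)$, gives
$$\liminf\ \alpha^{-1}g(\theta)E_\theta e^{-Z_T}\ge w(\Pi\theta)\,a(\theta)e^{-r(\theta)}.$$
Apply Fatou's lemma in (10), and let $\{g>0\}$ increase to $\Theta$. We obtain
$$\int w(\lambda)\Big(\int ae^{-r}\,d\sigma_\lambda\Big)d\lambda\le1.$$
Since $w$ is arbitrary, (a) follows. For continuous $r$ the inner integral is lower semicontinuous in $\lambda$, so (2) holds for every $\lambda$.

### Sufficiency

We prove two facts for continuous $g\ge0$ with compact support. The first is
$$I\,E_\theta T(g)=b+\tfrac d2\log b+\log\frac{g_0(\theta)}{g(\theta)}+o(1),\tag{11}$$
uniformly on compact sets of non-arithmetic points of $\{g>0\}$. The second is
$$\limsup_{\alpha\to0}\ \alpha^{-1}\sup_{p\in\mathcal P}P_p(T(g)<\infty)\le\sup_\lambda\int\frac g{g_0}\,a\,d\sigma_\lambda.\tag{12}$$
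Write $T=T(g)$, $Z_n=\log(\bar q^n/\hat p^n)$ and $y=b-\frac k2\log b$.

*Proof of (11).* By Lemma 1, $P_\theta(Z_n<nI/2)=O(n^{-\infty})$, so $E_\theta T^2=O(b^2)$. The offset satisfies $\varkappa-E\xi=\frac m2\log b+\log(g_0/g)$. Lemma 3(b) gives (11). It holds along convergent parameter sequences, which gives the uniformity.

*Proof of (12).* Take any sequence of null densities $p_b$, and put $\lambda_b=\rho(p_b)$. Passing to a subsequence, assume $\lambda_b\to\lambda\in\mathbb R^k\cup\{\infty\}$. Set $\sigma_\lambda=0$ outside $\Lambda$. A change of measure gives
$$\alpha^{-1}P_{p_b}(T<\infty)=b^{k/2}\int gf_b\,d\theta,\qquad f_b(\theta)=E_\theta\Big[e^{y-Z_T}\frac{p_b^T}{\hat p^T};T<\infty\Big]\le1.\tag{13}$$

Put $h=\sqrt b\,(\lambda_b-\Pi\theta)$. We first show that, uniformly on the support of $g$,
$$f_b(\theta)\le C(1+|h|)^{-k-1}+O(b^{-\infty}).\tag{14}$$
By the first line of (5), $T>n_-$ outside a negligible event, even where $g$ is small. Let
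$$Y=\sqrt b\,\sup_{n\ge n_-}|\nabla\log p^n_{\Pi\theta}|/n.$$
All moments of $Y$ are bounded, by Doob's inequality for the reverse martingale of sample means. By (A3) and (3), outside a negligible event, for all $n\ge n_-$,
$$p_b^n/\hat p^n\le e^{-cn}+\exp\{(n/b)(|h|Y-c|h|^2)\}.$$
Splitting according to whether $Y\le c|h|/2$ proves (14).

We may thus replace $f_b$ by $\min\{f_b,C(1+|h|)^{-k-1}\}$, changing (13) by $o(1)$. By the coarea formula, the right side of (13) becomes
$$\int_{\mathbb R^k}dh\int gf_b\,d\sigma_{\lambda_b-h/\sqrt b}.$$

Fix $h$. Suppose that points $\theta_b\in\Pi^{-1}(\lambda_b-h/\sqrt b)$ converge to a non-arithmetic $\theta$ with $g(\theta)>0$. Lemma 3(b), (6) and the central limit theorem give
$$\limsup f_b(\theta_b)\le\delta\,E\exp\big(-\tfrac12|V_\infty-(H/I)^{1/2}h|^2\big),\tag{15}$$
where $V_\infty\sim N(0,H^{-1/2}\Sigma H^{-1/2})$.

The measures $g\sigma_{\lambda_b-h/\sqrt b}$ have uniformly bounded mass and converge weakly to $g\sigma_\lambda$. By (A4), the limit measure is carried by points $\theta$ to which (15) applies. Skorokhod's representation and Fatou's lemma therefore let us pass to the upper limit in the inner integral. The bound (14) lets us do so in the outer one.

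The right side of (15) has $h$-integral $\delta(2\pi I)^{k/2}/\sqrt{\det H}=a/g_0$. This proves (12).

*Conclusion.* For fixed $j$, (2) and (12) show that $T(\chi_jg_0e^{-r})$ has level $\alpha$ for all small $\alpha$. Choose $j(\alpha)\to\infty$ slowly enough to preserve this. The stopping times decrease in $j$. So, by (11), the resulting tests satisfy (1) with $r-\log\chi_j$ in place of $r$, for every fixed $j$. Since $\chi_j\to1$ locally uniformly, (b) follows. ∎

### Proof of Corollary 1

Suppose a constant $r_0$ is attained on $K$ along a sequence. Apply Theorem 1(a) with $r=r_0$ on $\operatorname{int}K$ and $r=\infty$ elsewhere. Lower semicontinuity in $\lambda$ gives $\mathcal C(\operatorname{int}K)\le e^{r_0}$.

Conversely, let $C'>\mathcal C(K)$, and take continuous compactly supported functions $\chi\downarrow\mathbf 1_K$. The functions $\lambda\mapsto\int\chi a\,d\sigma_\lambda$ are continuous, decreasing, and supported in a fixed compact set. By Dini's argument, their supremum is eventually below $C'$. Apply (11) and (12) with $g=\chi g_0/C'$. ∎

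### Proof of Corollary 2

For sufficiency, run the two tests of Theorem 1(b) and follow whichever stops first.

For necessity on $\Theta_0$, modify the given test as follows. Whenever it accepts $\mathcal P_0$, continue on fresh data until $\bar q^n\ge\alpha_0^{-2}\hat p^n$, where $\int g=1$. By Ville's inequality, the resulting one-sided test has level $\alpha_0+\alpha_0^2$. This changes $b$ by $o(1)$.

Where $g(\theta)>0$, the expected sample size grows by $O(\alpha_1\log(1/\alpha_0))=o(1)$. Apply Theorem 1(a) on $\{g>0\}$, let this set increase to $\Theta_0$, and use lower semicontinuity. The argument for $\Theta_1$ is symmetric. ∎

## 5. Proof of Theorem 2

Choose coordinates with $\Pi\theta=0$, $H$ the identity, and $\Sigma=\operatorname{diag}(s_i)$. Put $\bar s_i=\max(s_i,1)$.

Let $h\sim N(0,\operatorname{diag}(\bar s_i-1))$, conditioned on $|h|\le b^{0.05}$. In this section, $\bar p^n$ is the average of $p^n_{h/\sqrt N}$ over $h$. By (3), (5) and a Gaussian integral, in the window and outside a negligible event,
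$$\log(\bar p^n/p_0^n)=f(V)+o(1),\qquad f(v)=\tfrac12\sum_i\big[(1-1/\bar s_i)v_i^2-\log\bar s_i\big].$$
The conditioning has no effect on this expansion because $|V|=O(b^{0.01})$. Together with (5), this shows that $\log(q^n/\bar p^n)$ has offset $-f(V)$. Moreover,
$$Ef(V)=\Gamma:=\tfrac12\sum_{s_i>1}(s_i-1-\log s_i).$$

*Lower bound.* A level-$\alpha$ test satisfies $E[\bar p^T/q^T;T<\infty]\le\alpha$. If $I\,ET\le b+r$ along a sequence, Lemma 3(a) gives $\delta e^{\varkappa+\Gamma-r}\le1$, as required.

*Upper bound.* Fix $M>0$ and $\varepsilon>0$. Put
$$\tilde p^n=\max(\bar p^n,e^{-M}\hat p^n),\qquad Z_n=\log(q^n/\tilde p^n).$$
Stop when $Z_n\ge y=b+\log\delta+\varepsilon$. The offset of $Z$ is $-f_M(V)$, where $f_M(v)=\max(f(v),|v|^2/2-M)$.

For $p\in\mathcal P$,
$$P_p(T<\infty)=e^{-y}E[e^{y-Z_T}p^T/\tilde p^T;T<\infty].$$
The ratio $p^T/\tilde p^T$ is at most $e^M$. By (6), outside a negligible event it is at most $\phi_h(V)+o(1)$, where $h=\sqrt N\rho(p)$ and
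$$\phi_h(v)=\exp\big(h\cdot v-|h|^2/2-f_M(v)\big).$$
The functions $\phi_h$ are bounded by $e^M$ and are equicontinuous on compact sets. Hence $E\phi_h(V)\to E\phi_h(V_\infty)$ uniformly in $h$, with $V_\infty\sim N(0,\Sigma)$. Since $f_M\ge f$, a Gaussian integral gives
$$E\phi_h(V_\infty)\le\prod_{s_i<1}e^{-(1-s_i)h_i^2/2}\le1.$$
By Lemma 3(b), the error probability is at most $(e^{-\varepsilon}+o(1))\alpha$, uniformly in $p$.

Since $\tilde p^n\le\hat p^n$, Lemma 1 gives $ET^2=O(b^2)$. Therefore
$$I\,ET=b+\log(\delta e^\varkappa)+\varepsilon+Ef_M(V_\infty)+o(1).$$
Let $M\to\infty$ and $\varepsilon\to0$. ∎

## 6. Proof of Theorem 3

Let $g\ge0$ be continuous and nonzero, with compact support $K$. Put
$$R_n=\int W_n^\theta g(\theta)\,d\theta,\qquad\omega^\theta_\nu=(1-W^\theta_\nu)^+.$$
The recursion $W_{n+1}=(W_n+\omega_n)L_{n,n+1}$ gives $W_n=\sum_{\nu<n}\omega_\nu L_{\nu,n}$. Insert this in the numerator of $R_T/R_T$ and change measure. For every stopping time $T$,
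$$P_\infty(T<\infty)=\int g(\theta)\,E_\infty\sum_{\nu<T}\omega_\nu^\theta\,E^\nu_\theta\big[R_T^{-1};T<\infty\mid\mathcal F_\nu\big]\,d\theta.\tag{16}$$
Both halves of the theorem will follow from this identity.

### Step 1: most pasts are typical

Let $j_0=\lceil b^{0.01}\rceil$. Call the past at time $\nu$ *typical* if $\nu\ge j_0$,
$$\sum_{\nu-j_0<i\le\nu}F(X_i)\le Cj_0,\qquad\text{and}\qquad\sup_{\theta'\in K}\log L^{\theta'}_{\nu-j,\nu}\le-cj\quad(j_0\le j\le\nu).$$
For suitable constants, each condition on a block of length $j$ fails with $P_\infty$-probability $O(j^{-\infty})$.

Let $f_\nu\in[0,1]$ be a fixed function of the last $j$ observations, with mean $\bar f$ under $P_\infty$. It is independent of $\{T>\nu-j\}$. Hence $E_\infty\sum_{j\le\nu<T+j}f_\nu=\bar f\,E_\infty T$, and so
$$\bar f\,E_\infty T-j\le E_\infty\sum_{j\le\nu<T}f_\nu\le\bar f\,E_\infty T.\tag{17}$$

Next, $E_\infty\omega_n^\theta\to I\delta$ at non-arithmetic $\theta$. To see this, note that the sequence decreases, by time reversal. Let $\tau_x$ and $O_x$ be the passage time and overshoot of $S$ at level $x$. Then
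$$\sum_{\nu\le n}E_\infty\omega_\nu=E_\infty\max(W_n,1)=1+\int_0^\infty E_\theta[e^{-O_x};\tau_x\le n]\,dx\sim nI\delta.$$

On a typical past, $\omega_\nu$ is within $e^{-cj_0}$ of the same statistic computed from the last $j_0$ observations. Apply (17) to that statistic. Also sum the upper bound in (17) over the block failures. For all $T$ with $b\le E_\infty T<\infty$, we get
$$E_\infty\#\{\nu<T:\nu\text{ atypical}\}=o(E_\infty T),\qquad E_\infty\sum_{\nu<T}\omega^\theta_\nu=(I\delta+o(1))E_\infty T.\tag{18}$$

### Step 2: the offset after a change

Fix a non-arithmetic $\theta$ with $g(\theta)>0$. Condition on a typical past with $\omega^\theta_\nu>0$, or take $\nu=0$. Compute $S$ and $U$ from the post-change observations. We claim that $Z_n=\log R_{\nu+n}$ has offset
$$\xi=\log\frac{g(\theta)(2\pi/N)^{m/2}}{\sqrt{\det J}}+\tfrac12|U|^2-\min_{0\le j\le j_0}S_j,$$
with all bounds uniform in the past.

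Let $B\subset K$ be a small ball about $\theta$. Outside a negligible event, every block of $j\ge j_0$ consecutive observations among the first $n_+$ after the change satisfies
$$\sum F(X_i)\le Cj,\qquad\log L^{\theta'}\ge0\ \ (\theta'\in B),\qquad\log L^{\theta'}\le(I-c)j\ \ (\theta'\in K\setminus B),$$
with $0<c<I$. Shorter blocks then have $|\log L^{\theta'}|\le Cj_0$. It follows that
$$\log W^{\theta'}_{\nu+n}\le(I-c)n+Cj_0\qquad(\theta'\in K\setminus B).\tag{19}$$

For $\theta'\in B$, the maximum defining $W^{\theta'}_{\nu+n}$ is attained at a starting point within $j_0$ of $\nu$. Thus
$$W^{\theta'}_{\nu+n}=L^{\theta'}_{\nu,\nu+n}\,e^{\psi_n(\theta')},$$
where $0\le\psi_n\le Cj_0$ and $\psi_n$ is $Cj_0$-Lipschitz on $B$. Since $W^\theta_\nu<1$, we have $\psi_n(\theta)=-\min_{0\le j\le j_0}S_j$ for $n>j_0$.

These bounds and (5) give the first part of (8). For the second part, (19) shows that $K\setminus B$ does not contribute. The Laplace argument of Lemma 1 applies on $B$, because $j_0n^{-0.4}\to0$ and $j_0=o(n^{0.2})$ in the window. Since $\min_{j\ge0}S_j$ has all moments, the claim follows. In particular,
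$$\varkappa-E\xi=\tfrac m2\log b+\log(g_0e^{-\beta}/g)+o(1).\tag{20}$$

### Step 3: necessity

Suppose $E_\infty T\ge\gamma$ and the delay bound holds at $\theta$. For almost every past with $T>\nu$, the stopping time $T-\nu$ has conditional mean at most $D_\theta(T)$. Lemma 3(a) and (20) give, uniformly over such typical pasts with $\omega_\nu^\theta>0$,
$$g(\theta)\,E^\nu_\theta[R_T^{-1}\mid\mathcal F_\nu]\ge(1-o(1))\,\gamma^{-1}\delta g_0e^{-\beta-r}.$$
By (18), the expected sum of $\omega_\nu^\theta$ over typical $\nu<T$ is at least $(I\delta-o(1))\gamma$. If $E_\infty T=\infty$, apply (18) to a truncation of $T$.

Fatou's lemma in (16) now gives $\int_{\{g>0\}}a_Le^{-r}\,d\theta\le1$. Let $\{g>0\}$ increase to $\Theta$.

### Step 4: sufficiency

Let $T=\inf\{n:R_n\ge\gamma\}$. Earlier observations can only increase each CUSUM, so $D_\theta(T)=E^0_\theta T$. Since $R_n\ge\bar q^n/p^n$, we have $E^0_\theta T^2=O(b^2)$. Lemma 3(b) and (20) give
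$$I\,D_\theta(T)=b+\tfrac m2\log b+\log(g_0e^{-\beta}/g)+o(1),\tag{21}$$
with the same uniformity as in (11).

If $E_\infty T=\infty$, the false alarm constraint holds. Otherwise, (16) reads $\gamma/E_\infty T=\int g\phi_b\,d\theta$, where
$$\phi_b(\theta)=\frac1{E_\infty T}E_\infty\sum_{\nu<T}\omega_\nu^\theta\,E^\nu_\theta[\gamma/R_T;T<\infty\mid\mathcal F_\nu]\le1.$$
In particular $E_\infty T\ge\gamma/\int g$, so (18) applies. By Lemma 3(b) and (18), $\phi_b\to I\delta^2$ almost everywhere on $\{g>0\}$. Hence
$$\limsup\ \gamma/E_\infty T\le\int gI\delta^2\,d\theta.\tag{22}$$

The proofs of Theorem 1(b) and Corollary 1 now apply with (21) and (22) in place of (11) and (12). ∎

For finite $\Theta$, the repeated mixture test of [5, §5.2] uses the statistic $\max_\nu\sum_ig_iL^i_{\nu,n}$. This lies between $\max_ig_iW_n^i$ and $R_n$. It therefore satisfies (22), and it satisfies the upper bound in (21), by the case of a single alternative. So that rule is also minimax up to $o(1)$ with weights $g_i\propto e^{\varkappa_i-\beta_i}$.

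## 7. Exponential families

Consider a minimal exponential family $e^{\eta\cdot x-\psi(\eta)}$ with open natural parameter space in $\mathbb R^m$. Suppose that space has smooth product coordinates $(\lambda,t)$, with $\lambda\in\Lambda$ and $t$ in an open subset of $\mathbb R^d$ containing $0$, where $d\ge1$. The null is $\{t=0\}$, or $\{t\le0\}$ when $d=1$. Let $p_\lambda$ be the density at $(\lambda,0)$.

**Proposition.** Let $\Theta$ be any open set of non-null parameters whose projection onto the null is unique and has $H\succ0$. Then (A1)–(A4) hold. If $s_i$ are the eigenvalues of $H^{-1}\Sigma$ and $\mathrm{vol}$ is Fisher volume on the fibre, then
$$a\,d\sigma_\lambda=\frac{\delta e^\varkappa}{(2\pi eI)^{d/2}}\exp\Big(\frac12\sum_{i=1}^k(s_i-1-\log s_i)\Big)\,d\mathrm{vol}.\tag{23}$$

*Proof.* (A1) holds with $F(x)=C(1+|x|)$.

The function $\eta\mapsto\eta\cdot\mu-\psi(\eta)$ has compact superlevel sets, locally uniformly in the mean parameter $\mu$. At $\mu=E_\theta X$, its only critical point is $\theta$. So the projection lies on $\{t=0\}$ and is continuous in $\theta$. It is smooth by the implicit function theorem, which gives (A2).

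The sample mean is within any fixed distance of $E_\theta X$ except with exponentially small probability. Compactness and uniqueness then give the first alternative in (A3) for null points outside a neighbourhood of the projection. Inside that neighbourhood, the second alternative holds with $\rho(\lambda,t)=\lambda$. In the one-sided case this is because the $t$-derivative of the log-likelihood is positive there.

Let $B=\partial\eta(\lambda,0)/\partial\lambda$. Differentiating the first-order condition in natural coordinates gives
$$D\Pi=H^{-1}B^\top J,\qquad\Sigma=B^\top JB.$$
Thus $D\Pi$ has rank $k$.

Fix $\lambda$ and $m+1$ affinely independent points of the support. If $\theta\in\Pi^{-1}(\lambda)$ is arithmetic, then $\log(q_\theta/p_\lambda)=u\ell$ for some $u>0$ and some affine $\ell\ne0$ taking integer values at these points. There are countably many such $\ell$. For each, the equation $E_{p_\lambda}e^{u\ell}=1$ has at most one positive root, by strict convexity. So each fibre has only countably many arithmetic points, which proves (A4).

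Finally, $D\Pi\,J^{-1}D\Pi^\top=H^{-1}\Sigma H^{-1}$. The coarea formula in the Fisher metric therefore gives
$$\sqrt{\det J/\det H}\;d\sigma_\lambda=\det(H^{-1}\Sigma)^{-1/2}\,d\mathrm{vol},$$
and (23) follows. ∎

All eigenvalues contribute to (23), whereas only those above $1$ contribute in Theorem 2.

**Example: the sequential $t$-test.** For $N(\mu,\sigma^2)$ data, test $\mu\le0$ with $\sigma$ unknown. Use the coordinates $t=\mu/\sigma$ and $\lambda=\mu^2+\sigma^2$. For $t>0$,
$$\Pi\theta=\lambda,\qquad I=\tfrac12\log(1+t^2),\qquad\det J=H=\frac1{2\lambda^2},\qquad\frac\Sigma H=1-\frac{t^4}{(1+t^2)^2}.$$
Let $t$ range over $[t_0,t_1]$ and $\lambda$ over any compact interval, both nondegenerate and contained in $(0,\infty)$. By Corollary 1, the minimax value of $I\,ET$ over all level-$\alpha$ tests is
$$b+\tfrac12\log b+\log\int_{t_0}^{t_1}\frac{\delta_te^{\varkappa_t}}{\sqrt{\pi e\log(1+t^2)}}\exp\Big(-\frac{t^4}{2(1+t^2)^2}\Big)dt+o(1).$$

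**Scope.** The results give no rate for the $o(1)$ terms. They do not cover alternatives with several nearest nulls, or alternatives that approach the null as $\alpha\to0$. Theorem 3 assumes a known pre-change law.
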